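# Exact two-parameter scaling of the longitudinal magnetoconductivity in a many-orbital Weyl metal: Chiral anomaly, arbitrary disorder, and finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The longitudinal magnetoconductivity of a disordered Weyl metal has been proposed to scale as $(B/T^{1+\eta})^2$, because disorder renormalizes the distance between the Weyl points. We give the same model $N$ orbitals and evaluate its Kubo formula exactly at $N=\infty$. The result is a closed expression that includes the chiral anomaly and holds at any field, temperature, and strength of intra-valley and inter-valley scattering. The distance between the Weyl points acquires only an imaginary shift, and its real part drops out of the conductivity. In the semimetal the scaling variable is $B/T^2$, and the $B^2$ law is replaced by $\sqrt B/T$. Near the disorder-driven transition we obtain the full two-parameter scaling function. It gives $B/T$ scaling with a $B^{3/2}$ law at the critical point, and a $B^2$ law with a saturating coefficient in the diffusive phase. We prove that this magnetoconductivity is positive at and beyond the transition, for any inter-valley scattering.

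## I. Introduction

The chiral anomaly transfers charge between two Weyl points when electric and magnetic fields are parallel [1]. Inter-valley scattering relaxes the imbalance, and the steady state carries an extra current [2]. Measurements such as those on Bi$_{1-x}$Sb$_x$ [3] are usually described by

$$\sigma_L(B,T)=\sigma_D(T)\,[1+C_W(T)B^2],\tag{1}$$

where $\sigma_D$ is the zero-field conductivity. Our question is how disorder determines the temperature dependence, and whether the expansion (1) exists when thermal carriers reach the Weyl points.

Kim *et al.* [4] addressed this question without a Kubo calculation, which they described as unavailable. They renormalized the distance between the Weyl points to two loops in $d=2+\varepsilon$, set $\varepsilon=1$, and inserted the result into a Boltzmann equation. For $\Delta\sigma_L=\sigma_L-\sigma_D$ they found $\Delta\sigma_L/\sigma_D\propto(B/T^{1+\eta})^2$. A cutoff temperature $T_M$ was added by hand to remove the divergence at $T=0$.

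Microscopic results are available in several limits. Diffusion theory contains the anomaly at weak fields [5,6], and the quantum limit is understood at weak disorder [7]. Boltzmann theory with Landau levels connects the two, with relaxation times as parameters [8]. Semiclassical theory predicts a sign reversal for strong inter-valley scattering [9] and an infrared sensitivity of the field expansion [10].

The closest work is that of Bohra *et al.* [11], who summed the impurity ladder over all Landau levels of a lattice Dirac semimetal. Their closed forms require narrow levels and weak chirality mixing, and they treat finite widths numerically. The semimetal–metal transition lies outside that regime. Its self-consistent theory is known at $B=0$ [12–14].

In this study we solve the model of Ref. [4] in the many-orbital limit, with no expansion in disorder, field, or chirality mixing. We obtain the Kubo conductivity, Eq. (9), and the two-parameter scaling function, Eqs. (18) and (19). Their consequences for $\Delta\sigma_L/\sigma_D$ at charge neutrality are as follows.

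| Regime | Ref. [4] | Exact at $N=\infty$ | Weak-field law |
|---|---|---|---|
| Semimetal | $(B/T)^2$ | function of $B/T^2$, so $\eta=1$ | $\sqrt B/T$ |
| Critical point | $(B/T^{1.34})^2$ | function of $B/T$, so $\eta=0$ | $(B/T)^{3/2}$ |
| Diffusive metal | $(B/T^{1.60})^2$ | regular at $T=0$ | $C_W(T)B^2$, with $T_M$ derived |

These results concern elastic scattering. Their status at $N=1$ is discussed in Sec. IV.

## II. Renormalization for the distance between a pair of Weyl points to all orders in disorder

### A. Effective theory for a disordered Weyl metal: Many-orbital limit

We set $\hbar=k_B=e=v=1$ and take $\mathbf B=B\hat z$ with $B>0$. The Hamiltonian is

$$H=\tau_z\,\boldsymbol\sigma\cdot(-i\nabla-\mathbf A)+c\,\sigma_z+V(\mathbf r)+\tau_xU(\mathbf r).\tag{2}$$

Here $\boldsymbol\sigma$ acts on spin, $\tau_z=\chi=\pm1$ is the chirality, and $2c$ is the distance between the Weyl points. It may depend on $B$, for example through the Zeeman effect. The potentials $V$ and $U$ are independent Gaussian Hermitian $N\times N$ matrices with zero mean and

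$$\langle V_{ij}(\mathbf r)V_{kl}(\mathbf r')\rangle=\frac{\Gamma_V}{N}\delta_{il}\delta_{jk}\,\delta(\mathbf r-\mathbf r'),\tag{3}$$

and likewise for $U$ with $\Gamma_U$. At $N=1$ this is the model of Ref. [4], with the orbital coupling retained. We assume $\Gamma_V,\Gamma_U>0$ and write

$$\Gamma=\Gamma_V+\Gamma_U,\qquad\lambda=(\Gamma_V-\Gamma_U)/\Gamma .$$

To regularize the theory we project $H$ onto the Landau levels $n\le n_c$, with $\Lambda^2=B(2n_c+1)$. The momentum along $z$ is integrated symmetrically over the real line. This preserves gauge invariance along the field.

The conductivity per orbital, with the current $j=\tau_z\sigma_z$, is

$$\sigma_L(B,T)=\int dE\,[-f'(E)]\,\sigma(E,B),\qquad \sigma=\frac{\pi}{N\,\mathrm{Vol}}\big\langle\mathrm{Tr}\,j\,\delta(E-H)\,j\,\delta(E-H)\big\rangle,\tag{4}$$

where $f$ is the Fermi function at chemical potential $\mu$. We take $N\to\infty$ before the dc limit. Diagrams with crossed impurity lines are suppressed by at least $1/N^2$. The self-consistent Born equation and the ladder sum are therefore exact, as in Wegner's orbital model [15,16].

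### B. Self-consistent analysis: An imaginary chiral gauge field

Appendix A shows that the retarded Green function is

$$G_\chi^{-1}=\epsilon-\chi\,\boldsymbol\sigma\cdot(-i\nabla-\mathbf A)-c_R\,\sigma_z,$$

where

$$c_R=c-i\delta,\qquad\delta=\frac{\Gamma B}{8\pi},\tag{5}$$

$$\epsilon=E+2i\delta\,{\sum_{n=0}^{n_c}}'\,\frac{\epsilon}{s_n},\qquad s_n=\sqrt{\epsilon^2-2Bn},\quad\mathrm{Im}\,s_n>0 .\tag{6}$$

The prime gives weight $1/2$ to $n=0$. The term $\delta$ comes entirely from the chiral Landau level. It is the spin-dependent broadening familiar from the transverse problem [17].

Thus the distance between the Weyl points is unrenormalized at every disorder strength. For $\Gamma_U=0$ this must hold at every $N$, since the unitary operator $e^{i\tau_zcz}$ removes $c$ from Eq. (2). The two-loop flows in the appendix of Ref. [4] do not satisfy this constraint: at $\Gamma_U=0$ they give $c/v$ an anomalous dimension $\Gamma_V^2/8\pi^2$.

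We write $\epsilon=p+iy$, $s_n=p_n+iy_n$, and $R_n=\mathrm{Re}(\epsilon/s_n)$. At real $E$, the imaginary part of Eq. (6) is

$$y=\delta+2\delta\sum_{n\ge1}R_n .\tag{7}$$

The density of states per valley is $\rho=2y/\pi\Gamma$. The fraction of it in the chiral level is

$$t=\frac{\delta}{y}=\frac{B}{4\pi^2\rho},\qquad 0<t<1 .\tag{8}$$

## III. Two-parameter scaling theory for the longitudinal magnetoconductivity within the Kubo formula

### A. Exact conductivity: Role of the Ward identity

The ladder reduces to a $2\times2$ problem. Charge conservation fixes one eigenvalue and its eigenvector. Because $\delta\neq0$, this eigenvector overlaps with the current, and this overlap is how the anomaly enters the Kubo formula. Appendix B gives

$$\boxed{\;\sigma(E,B)=\frac{1}{\pi(1+t^2)}\left[\frac{t^2}{\Gamma_U}+\frac{2\kappa}{\Gamma(1-\lambda\kappa)}\right]\;}\tag{9}$$

with

$$\kappa=(1+t^2)P-t^2,\qquad P=\frac{t}{1+t}+2\delta y\sum_{n=1}^{n_c}\frac{R_n}{y_n^2-\delta^2}.\tag{10}$$

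The only input is the root of the scalar equation (6). The distance $c$ does not appear.

Three known limits check this formula.

1. For $t\ll1$, the first term is $B^2\tau_5/8\pi^4\rho$ with $1/\tau_5=2\pi\Gamma_U\rho$. This is the Son–Spivak result [2].
2. In the weakly disordered quantum limit, $t=1$ and $\kappa=0$. Then $\sigma=1/2\pi\Gamma_U$ is independent of $B$, as in Ref. [7].
3. At $B=0$ and weak disorder, $\kappa=1/3$. For $\Gamma_U\to0$ this gives $1/2\pi\Gamma_V$ per valley, as in Ref. [14].

### B. Semimetal phase: Breakdown of the $B^2$ law

The semimetal is the region $\gamma\equiv\Gamma\Lambda/4\pi<1$. We let $B,T,\mu\to0$ at fixed $B/T^2$ and $\mu/T$, without assuming that $\gamma$ is small. Define

$$E_B=(1-\gamma)\sqrt{2B},\qquad x=|E|/E_B,\qquad u_n=\sqrt{1-n/x^2}.$$

In this limit (Appendix C),

$$t=\frac{1-\gamma}{S},\qquad S=1+2\sum_{1\le n<x^2}\frac1{u_n},\qquad P=\frac{t}{1+t}+2t\sum_{1\le n<x^2}\frac{u_n}{1-t^2u_n^2}.\tag{11}$$

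Equation (9) becomes an explicit function $\Phi(x)$, and

$$\sigma_L=\int dE\,[-f'(E)]\,\Phi(|E|/E_B)\tag{12}$$

depends on field and temperature only through $B/T^2$ and $\mu/T$. Its zero-field value is

$$\sigma_D=\frac{2}{\pi\Gamma}\,\frac{P_0}{1-\lambda P_0},\qquad P_0=\frac{1-\gamma}{3}.\tag{13}$$

The scaling function is not analytic at $B=0$. For $B/T^2\to0$,

$$\boxed{\;\Delta\sigma_L\simeq\frac{\mathcal A\,(1-\gamma)\sqrt{2B}}{2T\cosh^2(\mu/2T)},\qquad\mathcal A=\int_0^\infty dx\,[\Phi(x)-\sigma_D]\;}\tag{14}$$

Appendix C proves that the integral converges. For all $\Gamma_U\le\Gamma_V$ and all $\gamma<1$, it also proves

$$\mathcal A\ge\frac{\pi\Gamma\sigma_D^2}{2}\left(\frac{1.52}{1-\gamma}-\frac43\right)>0 .\tag{15}$$

Hence the scaling function has no finite coefficient $C_W$. The reason is that the Son–Spivak term grows as $B^2/E^4$ toward the node. The thermal average is dominated by the window $|E|\lesssim E_B$, whose weight is proportional to $\sqrt B/T$. For $|\mu|\gg T$ this weight is exponentially small, so Eq. (14) does not conflict with a $B^2$ law in degenerate samples.

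For $\Gamma_U\ll\Gamma_V$ the first term of Eq. (9) dominates. At weak disorder and $\mu=0$,

$$\frac{\Delta\sigma_L}{\sigma_D}\simeq I\,\frac{\Gamma_V}{\Gamma_U}\sqrt{\frac{B}{2T^2}},\qquad I=\int_0^\infty\frac{dx}{1+S^2},\qquad 0.5<I<0.58 .\tag{16}$$

### C. Semimetal–metal transition: The two-parameter scaling function

Near $\gamma=1$ we introduce

$$m=\frac{4\pi}{\Gamma}-\Lambda,\qquad m_5=\frac{8\pi\Gamma_U}{\Gamma^2},\qquad\mathcal E=\frac{4\pi E}{\Gamma},\qquad\mathcal T=\frac{4\pi T}{\Gamma},\tag{17}$$

and send $\Lambda\to\infty$ with these quantities and $B$ fixed. The parameter $m$ measures the distance from the transition and is negative in the diffusive phase. The parameter $m_5$ measures chiral relaxation. A fixed ratio $\Gamma_U/\Gamma_V$ corresponds to $m_5=\infty$.

In terms of $w=-i\epsilon=y-ip$, Eq. (6) becomes

$$w^2+mw-B\,h\!\left(\frac{w^2}{2B}\right)=-i\mathcal E,\qquad h(a)=\sqrt a\,\zeta(\tfrac12,a)+2a-\tfrac12,\tag{18}$$

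where $\zeta(s,a)$ is the Hurwitz zeta function. The Landau-level sum in Eq. (10) can then be performed (Appendix D), with the result

$$\boxed{\;\sigma=\frac{n_e}{2py}+\frac{B^2}{8\pi^2m_5\,y^2},\qquad n_e=\frac1{\pi^2}\int_0^{\mathcal E}y\,d\mathcal E'\;}\tag{19}$$

Here $n_e$ is the carrier density measured from neutrality. The first term has the Drude form, with mass $p$ and lifetime $1/2y$. It remains exact when the broadening is as large as the energy and the field is quantizing. The second term is the anomaly.

These equations imply

$$\sigma(b^2\mathcal E,\,b^2B,\,bm,\,bm_5)=b\,\sigma(\mathcal E,B,m,m_5).\tag{20}$$

They reproduce the zero-field exponents $z=2$ and $\nu=1$ [12,14]. They also identify $m_5$ as a second relevant parameter, of dimension one. At $m=0$ and fixed $\Gamma_U/\Gamma_V$, the ratio $\Delta\sigma_L/\sigma_D$ depends only on $B/T$ and $\mu/T$.

For $m\le0$, Appendix D proves that a field increases $|n_e|$ and decreases $|py|$. Both terms of Eq. (19) therefore exceed their zero-field values:

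$$\Delta\sigma_L>0\qquad\text{for } m\le0\text{ and all }B>0,\ T>0,\ \mu,\ 0<m_5\le\infty .\tag{21}$$

The sign reversal found semiclassically for strong inter-valley scattering [9] is absent throughout this region.

### D. Temperature dependence at and beyond the transition

Let $w$ now denote the zero-field root, $w=-m/2+\sqrt{m^2/4-i\mathcal E}$. For $m\le0$ and $B\ll|w|^2$, Eq. (19) gives $\sigma\simeq\sigma_0+\sigma_2B^2$, where

$$\sigma_0=\frac{3y^2+p^2}{6\pi^2y},\qquad \sigma_2=\frac{\sigma_0}{12|w|^2}\left[\frac{3}{3y^2+p^2}+\frac{4y+m}{y\,|2w+m|^2}\right]+\frac{1}{8\pi^2m_5y^2}.\tag{22}$$

*Critical point.* At $m=0$, the field-induced change of the Drude term has the form $\sqrt B\,\psi(\mathcal E/B)$, with $\psi$ bounded and positive. At zero field $y=|p|=\sqrt{|\mathcal E|/2}$, so Eq. (22) gives $\psi(u)\simeq5(|u|/2)^{-3/2}/144\pi^2$ at large $|u|$. Thus $C=\frac14\int\psi\,du$ is a finite positive number.

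The anomaly term is $B^2/(4\pi^2m_5|\mathcal E|)$ for $|\mathcal E|\gg B$, and saturates for $|\mathcal E|\lesssim B$. For $B\ll\mathcal T$, the leading thermal averages of the two terms are

$$\Delta\sigma_L\simeq\frac{1}{\mathcal T\cosh^2(\mu/2T)}\left[C\,B^{3/2}+\frac{B^2}{8\pi^2m_5}\ln\frac{\mathcal T}{B}\right].\tag{23}$$

Since $\sigma_D\propto\sqrt{\mathcal T}$, the weak-field law is $\Delta\sigma_L/\sigma_D\propto(B/T)^{3/2}$.

*Diffusive phase.* For $m<0$ we have $y\ge|m|$ at all energies, so the expansion is uniform. Equation (1) then holds with $C_W=\langle\sigma_2\rangle_T/\langle\sigma_0\rangle_T$, where the brackets denote the average with $-f'$. At $\mu=0$ and $T=0$ we have $w=|m|$, and

$$C_W(0)=\frac{1}{3m^4}+\frac{1}{4m_5|m|^3}.\tag{24}$$

The root $w/|m|$ depends only on $E/T_M$, where

$$T_M=\Gamma m^2/4\pi .\tag{25}$$

Consequently $C_W$ saturates for $T\ll T_M$. For $T\gg T_M$, the tails used in Eq. (23) give $C_W\propto T^{-3/2}$, with an extra factor $\ln(T/T_M)$ in the anomaly part. The saturation imposed in Ref. [4] thus follows from the finite density of states at the node.

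## IV. Discussion and conclusion

The many-orbital limit settles two questions left open in Ref. [4]. First, the Kubo formula contains the anomalous magnetoconductivity at every disorder strength, and it can be evaluated in closed form. Second, inter-valley scattering does not merge the Weyl points in this limit. No mass is generated, $\mathrm{Re}\,c_R=c$, and the first term of Eq. (9) never vanishes at $B>0$. The two scaling parameters are instead the distance from the disorder-driven transition and the strength of chiral relaxation.

At $N=1$ our equations constitute the self-consistent Born and ladder approximation, and we do not claim that they are exact there. The one-loop dynamical exponent at $N=1$ is $z=3/2$ [18]. Since the orbital field has scaling dimension two, one would expect the variable $B/T^{2/z}$, or $\eta\approx1/3$. That value is a scaling expectation which we have not derived. Rare regions also round the transition at $N=1$ [19].

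The remaining limitations are the following. A lattice can add a nonuniversal shift to $c$. We have not determined the sign of $\mathcal A$ for $\Gamma_U>\Gamma_V$. Finally, the nonanalytic laws require energy relaxation to be slower than inter-valley scattering; the role of inelastic scattering is treated in Ref. [20].

The most direct experimental test is Eq. (16). More than five sixths of its coefficient comes from energies at which only the chiral level conducts, and it does not involve critical exponents. A nearly compensated sample with mainly elastic scattering should show a collapse in $B/T^2$ with a square-root onset.

## Appendix A: Self-energy corrections

At $N=\infty$ the self-energy is $\Gamma_Vg+\Gamma_U\tau_xg\tau_x$, with $g=G(\mathbf r,\mathbf r)$. We show that this map preserves the form of $G_\chi$ in Sec. II B. The Born series then has that form at large $\mathrm{Im}\,E$, and so does its analytic continuation.

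The relation $s_n^2=\epsilon^2-2Bn$ gives

$$p_ny_n=py,\qquad 2Bn=(y_n^2-y^2)\frac{p^2+y_n^2}{y_n^2},\qquad R_n=\frac{y\,(p^2+y_n^2)}{y_n|s_n|^2}>0 .\tag{A1}$$

Causality requires $y>|\mathrm{Im}\,c_R|$. Hence $y_n\ge y>|\mathrm{Im}\,c_R|$.

Take $\chi=+$ and set $q=k_z+c_R$. The level $n=0$ contains only spin up, with $G^{(0)}=1/(\epsilon-q)$. For $n\ge1$, in the basis $|n,\uparrow\rangle,|n-1,\downarrow\rangle$,

$$G^{(n)}=\frac{1}{s_n^2-q^2}\begin{pmatrix}\epsilon+q&\sqrt{2Bn}\\ \sqrt{2Bn}&\epsilon-q\end{pmatrix}.\tag{A2}$$

The other valley follows from $k_z\to-k_z$ and conjugation by $\sigma_z$.

The sum over guiding centers removes the off-diagonal elements from $g$ and supplies the degeneracy $\beta=B/2\pi$. The poles $q=\pm s_n$ lie on opposite sides of the integration contour, and the terms odd in $q$ integrate to zero. Therefore, in both valleys,

$$g^{(0)}_\uparrow=-\frac{i\beta}{2},\qquad g^{(n)}_\uparrow=g^{(n)}_\downarrow=-\frac{i\beta\,\epsilon}{2s_n}.\tag{A3}$$

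The self-energy is $\Gamma g$. Using $\Gamma\beta=4\delta$, its $\sigma_z$ part gives Eq. (5) and its scalar part gives Eq. (6).

Now put $a=w^2/2B$. The identity $\sum_{n=0}^{n_c}(a+n)^{-1/2}=\zeta(\frac12,a)-\zeta(\frac12,a+n_c+1)$ gives

$$iB\,{\sum_n}'\frac1{s_n}=\Lambda-w+\frac{B}{w}h(a)+O\!\left(\frac{|w|^2+B}{\Lambda}\right).\tag{A4}$$

Inserting this into Eq. (6) yields Eq. (18).

## Appendix B: Vertex corrections

### 1. Reduction of the ladder

Equation (4) is $1/2\pi$ times the retarded–advanced correlator minus the real part of the retarded–retarded correlator. Since $GjG=\partial_{k_z}G$ integrates to zero, the latter vanishes together with all its vertex corrections.

In the retarded–advanced channel, the map $X\mapsto(GXG^\dagger)(\mathbf r,\mathbf r)$ preserves diagonal spin matrices. On the vector $(X_\uparrow,X_\downarrow)$ it acts in both valleys as

$$K_{ss'}=\sum_nK^{(n)}_{ss'},\qquad K^{(n)}_{ss'}=\beta\int\frac{dk_z}{2\pi}\,\big|G^{(n)}_{ss'}\big|^2 .$$

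This matrix is symmetric and has positive entries.

The bare vertex is $\chi\,\mathbf e$, with $\mathbf e=(1,-1)$. An inter-valley rung reverses $\chi$, so the dressed vertex $\chi\mathbf X$ satisfies $\mathbf X=\mathbf e+(\Gamma_V-\Gamma_U)K\mathbf X$. Summing over valleys,

$$\sigma=\frac1\pi\,\mathbf e\cdot K(1-\lambda\Gamma K)^{-1}\mathbf e .\tag{B1}$$

### 2. Ward identity

Let $\mathbf Y=(y+\delta,\,y-\delta)$. The identity $G-G^\dagger=-2iG\,\mathrm{diag}(\mathbf Y)\,G^\dagger$ and Eq. (A3) give

$$K^{(0)}\mathbf Y=\frac\beta2\,(1,0),\qquad K^{(n)}\mathbf Y=\frac{\beta R_n}{2}\,(1,1).\tag{B2}$$

By Eq. (7), their sum is $\Gamma K\mathbf Y=\mathbf Y$. This is the usual Ward identity, also used in Ref. [11]. Because $\mathbf Y$ is positive, the Perron–Frobenius theorem shows that the other eigenvalue $\kappa$ of $\Gamma K$ satisfies $|\kappa|<1$.

The weight of $\mathbf e$ along $\mathbf Y$ is

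$$\theta=\frac{(\mathbf e\cdot\mathbf Y)^2}{2|\mathbf Y|^2}=\frac{t^2}{1+t^2}.$$

The spectral decomposition therefore gives

$$\sigma=\frac{2}{\pi\Gamma}\left[\frac{\theta}{1-\lambda}+\frac{(1-\theta)\kappa}{1-\lambda\kappa}\right],\qquad P\equiv\frac\Gamma2\,\mathbf e\cdot K\mathbf e=\theta+(1-\theta)\kappa .\tag{B3}$$

This proves Eq. (9) and the first relation in Eq. (10). It also gives the uniform bound

$$\sigma\le\frac{1}{\pi\min(\Gamma_V,\Gamma_U)}.\tag{B4}$$

### 3. Evaluation of the bubble

The off-diagonal element is the overlap of two Lorentzians, with centers $\pm p_n$ and widths $y_n\pm\delta$:

$$K^{(n)}_{\uparrow\downarrow}=\frac{2Bn\,\beta\,y_n}{4|s_n|^2(y_n^2-\delta^2)}=\frac{\beta R_n}{4y}\,\frac{y_n^2-y^2}{y_n^2-\delta^2}.$$

The second form uses Eq. (A1). Eliminating the diagonal elements with Eq. (B2), we find

$$\mathbf e\cdot K^{(n)}\mathbf e=\frac{\beta yR_n-4y^2K^{(n)}_{\uparrow\downarrow}}{y^2-\delta^2}=\frac{\beta yR_n}{y_n^2-\delta^2},\qquad\mathbf e\cdot K^{(0)}\mathbf e=\frac{\beta}{2(y+\delta)} .$$

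Summing over $n$ and multiplying by $\Gamma/2$ completes Eq. (10).

## Appendix C: Scaling function of the semimetal

### 1. Low-energy limit

Fix $\gamma<1$ and a noninteger $x^2$. The physical root tends to zero with $E$ and $B$. Equations (6) and (A4) then give $p=E/(1-\gamma)+O(B)$ and $y=O(B)$.

For $n<x^2$ we have $R_n\to1/u_n$ and $y_n/y\to1/u_n$. For $n>x^2$ we have $y_n\simeq\sqrt{2Bn-p^2}$. By Eq. (A1), the latter levels contribute $\gamma y+O(y\sqrt B)$ to Eq. (7) and $O(B^{3/2})$ to $P$.

Thus $(1-\gamma)y\simeq\delta S$, which proves Eq. (11). The bound (B4) allows the limit to be taken inside the thermal integral, giving Eq. (12).

### 2. Weak-field asymptotics

Write $x^2=M+\xi$, with $M$ an integer and $0<\xi<1$, and define $Q=1+2\sum_{n=1}^Mu_n$. Then

$$S=1+2x\left[\zeta(\tfrac12,\xi)-\zeta(\tfrac12,x^2)\right],\qquad Q=1+\frac2x\left[\zeta(-\tfrac12,\xi)-\zeta(-\tfrac12,x^2)\right].\tag{C1}$$

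At large $x$ this gives

$$S=4x^2(1+\omega)+O(x^{-2}),\qquad Q=\tfrac43x^2+O(x^{-1}),\qquad\omega=\frac{\zeta(\frac12,\xi)}{2x}.$$

For $x\ge2$ we have $\omega>-0.4$, so $t=O(x^{-2})$ and $P=tQ+O(t^2)$. It follows that

$$\Phi=\frac{2/\pi\Gamma}{(1+\omega)/P_0-\lambda}+O(x^{-2})=\sigma_D-\mathrm{const}\cdot\omega+O\big(\min(|\omega|,\omega^2)\big)+O(x^{-2}).$$

Now integrate over one period, with $dx=d\xi/2x$. Since $\int_0^1\zeta(\frac12,\xi)\,d\xi=0$, the linear term contributes $O(M^{-2})$. Since $\zeta(\frac12,\xi)=\xi^{-1/2}+O(1)$, the remainder contributes $O(M^{-3/2}\ln M)$. An incomplete period contributes $O(1/M)$. Hence $\Psi(x)=\int_0^x(\Phi-\sigma_D)\,dx'$ is bounded and tends to a limit $\mathcal A$.

Integration by parts in Eq. (12) gives

$$\Delta\sigma_L=E_B\int dE\,f''(E)\,\mathrm{sgn}(E)\,\Psi(|E|/E_B).$$

By dominated convergence this is asymptotic to $-2f'(0)\,\mathcal AE_B$, which is Eq. (14).

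### 3. Positivity of the amplitude

Let $0\le\lambda<1$. The function $\kappa/(1-\lambda\kappa)$ is convex, so Eq. (B3) gives the first inequality in

$$\Phi\ge\frac{2/\pi\Gamma}{1/P-\lambda}\ge\sigma_D-\frac{\pi\Gamma\sigma_D^2}{2}\left(\frac1P-\frac1{P_0}\right).\tag{C2}$$

The second is the tangent-line bound in the variable $1/P$. Equation (11) gives $P\ge tQ-t^2/(1+t)$. With $Q\ge1$, this implies

$$\frac1P-\frac1{P_0}\le\frac{S/Q-3}{1-\gamma}+\frac1{Q^2}.\tag{C3}$$

We first bound the last term. For $x<1$, $Q=1$. For $x>1$, the inequality $u_n\ge u_n^2$ gives $Q\ge x^2+\xi(1-\xi)/x^2\ge x^2$. Therefore $\int_0^\infty Q^{-2}dx\le4/3$.

For the other term, $xQ=x+2\sum_n\sqrt{x^2-n}$ satisfies $(xQ)'=S$. Thus $S/Q-3=x\,\partial_x\ln(3Q/4x^2)$, and

$$\int_0^\infty\left(\frac SQ-3\right)dx=-\int_0^\infty\ln\frac{3Q}{4x^2}\,dx .\tag{C4}$$

The interval $x<1$ contributes $2+\ln\frac34>1.71$ to the integral on the right.

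For $x>1$ we use Hermite's formula [21], valid for $\mathrm{Re}\,a>0$:

$$\zeta(s,a)=\frac{a^{-s}}2+\frac{a^{1-s}}{s-1}+i\int_0^\infty du\,\frac{(a+iu)^{-s}-(a-iu)^{-s}}{e^{2\pi u}-1}.\tag{C5}$$

Its last term is negative for $s=-\frac12$ and real $a$, so $\zeta(-\frac12,x^2)\le x/2-2x^3/3$. Also, $\zeta(-\frac12,\xi)$ is concave in $\xi$, so it is at least its endpoint value $\zeta(-\frac12)>-0.208$. Equation (C1) then gives

$$\ln\frac{3Q}{4x^2}\ge\ln\left(1-\frac{0.312}{x^3}\right)\ge-\frac{0.38}{x^3}.$$

The region $x>1$ therefore contributes at least $-0.19$, and the left side of Eq. (C4) is below $-1.52$. Integrating Eqs. (C2) and (C3) proves Eq. (15).

### 4. Weak inter-valley scattering

The sequences $u_n^2$ and $1/u_n$ are oppositely ordered, and the mean of $u_n^2$ is below $\frac12$. Chebyshev's sum inequality gives

$$2t\sum_nu_n\le t\sum_nu_n^{-1}\le\frac{1-t}{2}.$$

Equations (10) and (11) then imply

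$$\kappa\le\frac{1+2t-t^2}{2(1+t)}\le2-\sqrt2 .$$

The estimates of subsection 2 consequently hold for the second term of Eq. (9) uniformly as $\lambda\to1$. Hence

$$\mathcal A=\frac{1}{\pi\Gamma_U}\int_0^\infty\frac{t^2\,dx}{1+t^2}+O(1/\Gamma).$$

For $\gamma\to0$ this gives Eq. (16). The interval $x<1$ contributes exactly $\frac12$ to $I$. Since $S\ge2M+1$, the rest is at most

$$\sum_{M\ge1}\frac{\sqrt{M+1}-\sqrt M}{1+(2M+1)^2}<0.08 .$$

## Appendix D: Scaling function of the transition

### 1. Drude form

In the limit (17), $t$ and $\kappa$ are $O(\Gamma)$ and tend to zero. The first term of Eq. (9) becomes the anomaly term of Eq. (19). The second becomes

$$\sigma_{\rm Dr}=\frac{By}{2\pi^2}\,{\sum_n}'\frac{R_n}{y_n^2}=\frac{B}{2\pi^2py}\,\mathrm{Im}\,{\sum_n}'\left(\frac{yw}{w_n}-w_n\right),\tag{D1}$$

where $w_n=y_n-ip_n=\sqrt{w^2+2Bn}$. The second equality follows term by term from Eq. (A1).

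The imaginary parts of $B\sum'yw/w_n$ and $B\sum'w_n$ contain the same divergence, $-\Lambda py$, which cancels. The finite part of $B\sum'w_n$ is

$$W(w)=B\sqrt{2B}\left[\zeta(-\tfrac12,a)-\tfrac12\sqrt a\right].$$

The finite part of $B\sum'w/w_n$ is $W'(w)=Bh(a)-w^2$. By Eq. (18), it equals $mw+i\mathcal E$. Hence

$$\sigma_{\rm Dr}=\frac{\mathcal N}{2\pi^2py},\qquad\mathcal N=\mathrm{Re}\left[\mathcal Ew+iW(w)-\tfrac i2mw^2\right].\tag{D2}$$

Equation (18) is precisely the condition that the bracket be stationary in $w$. Therefore

$$\frac{\partial\mathcal N}{\partial\mathcal E}=y,\qquad\frac{\partial\mathcal N}{\partial B}=-\mathrm{Im}\,\frac{\partial W}{\partial B}\bigg|_w .\tag{D3}$$

At $\mathcal E=0$ the physical root is real, by particle–hole symmetry of Eq. (6), so $\mathcal N=0$ there. Thus $\mathcal N=\pi^2n_e$, which proves Eq. (19).

### 2. Signs of $h$

We show that, for $\mathrm{Re}\,a\ge0$,

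$$\mathrm{Re}\,h(a)>0,\qquad\text{and}\qquad\mathrm{Im}\,h(a)>0\ \text{ if }\ \mathrm{Im}\,a<0 .\tag{D4}$$

The function $h$ is analytic in the right half-plane and continuous up to its boundary. It satisfies $h(0)=\frac12$ and $h=1/(24a)+O(a^{-3})$ at infinity. By Eq. (C5) it is positive on the positive real axis.

On the ray $a=-i\alpha$, $\alpha>0$, the same formula gives

$$h=\frac1{2\pi}\int_0^\infty du\;\phi(2\pi\alpha u)\left[\frac{\Theta(u-1)}{u\sqrt{u-1}}+iL(u)\right],$$

where $\Theta$ is the step function and

$$\phi(u)=\frac{u}{e^u-1},\qquad L(u)=\frac1u\left[\frac{\Theta(1-u)}{\sqrt{1-u}}-\frac1{\sqrt{1+u}}\right].$$

The real part is positive. Letting $\alpha\to0$ and using $h(0)=\frac12$ shows that $\int L\,du=0$. Since $L$ is positive for $u<1$ and negative for $u>1$, while $\phi$ decreases,

$$\mathrm{Im}\,h=\frac1{2\pi}\int_0^\infty L(u)\,[\phi(2\pi\alpha u)-\phi(2\pi\alpha)]\,du>0 .$$

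The maximum principle in the lower right quadrant, together with $h(\bar a)=\overline{h(a)}$, proves Eq. (D4).

### 3. Positivity of the magnetoconductivity

Let $m\le0$. Since $\sigma$ is even in $\mathcal E$, we take $\mathcal E>0$. The real and imaginary parts of Eq. (18) are

$$y^2-p^2=|m|y+B\,\mathrm{Re}\,h,\qquad p\,(2y-|m|)=\mathcal E-B\,\mathrm{Im}\,h .\tag{D5}$$

The physical root starts at real $a>0$ when $\mathcal E=0$ and varies continuously. It cannot reach $\mathrm{Re}\,a=0$, where the first equation would contradict Eq. (D4). Thus $y>|p|$ and $y>|m|$. The second equation and Eq. (D4) then force $p>0$, and hence $\mathrm{Im}\,h>0$.

Let $p_*$ and $y_*$ denote the values at $B=0$. Eliminating $y$ from Eq. (D5),

$$p\sqrt{m^2+4p^2+4B\,\mathrm{Re}\,h}=\mathcal E-B\,\mathrm{Im}\,h<\mathcal E=p_*\sqrt{m^2+4p_*^2}.$$

It follows that $p<p_*$, and therefore

$$2py=\mathcal E-B\,\mathrm{Im}\,h+|m|p<\mathcal E+|m|p_*=2p_*y_* .\tag{D6}$$

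It remains to treat the numerator. Let $\varphi(u)=u\coth u$. For $\mathrm{Re}\,w^2>0$, the proper-time representation of $W$ is

$$W=-\frac{w^3}{3}-\frac{1}{4\sqrt\pi}\int_0^\infty\frac{du}{u^{5/2}}\,[\varphi(Bu)-1]\,e^{-w^2u}.\tag{D7}$$

Equation (D3) becomes

$$\frac{\partial\mathcal N}{\partial B}=\frac1{4\sqrt\pi}\int_0^\infty du\,\frac{\varphi'(Bu)}{u^{3/2}}\,e^{-(y^2-p^2)u}\sin(2pyu).$$

The function $\varphi'(u)/u=\sum_{l\ge1}4\pi^2l^2/(u^2+\pi^2l^2)^2$ is positive and decreasing. So is the whole factor multiplying the sine. Successive half-periods thus form an alternating series of decreasing terms, and $\partial\mathcal N/\partial B>0$. Together with Eq. (D6), this proves Eq. (21).

### 4. Weak-field expansion

At $B=0$, Eq. (D2) gives $\mathcal N=p(3y^2+p^2)/3$, and hence $\sigma_0$. To order $B^2$, Eq. (D7) shifts $W$ by $-B^2/12w$. Equation (18) shifts $w$ by $B^2/[12w^2(2w+m)]$. Using the stationarity of Eq. (D2),

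$$\Delta\mathcal N=\frac{B^2p}{12|w|^2},\qquad\Delta(2py)=-\frac{B^2p\,(4y+m)}{6|w|^2\,|2w+m|^2}.$$

Substituting these into Eq. (19) gives Eq. (22).
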